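\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ct}{\mathcal C_\theta}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The capillary $L_p$ curvature problem]
{A short solution of the prescribed $L_p$ curvature problem
for convex capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Mei, Wang and Weng on the Hessian
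quotient equation on a spherical cap with a Robin boundary condition, for
all $p\ge1$ and all acute contact angles. At and above the critical
exponent, one maximum principle for the largest principal radius divided by
the support function yields the Harnack, gradient and second derivative
estimates up to the boundary. Below it, the gradient estimate comes from a
test function that is linear in the position vector, and the solution is a
fixed point of the solution operator of the critical problem. No double
normal barrier, approximation in the exponent, or classification of model
solutions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Prescribing a curvature function of a convex hypersurface in terms of its
normal is a classical source of fully nonlinear elliptic equations. This
paper concerns the capillary version of the problem. A smooth compact
embedded hypersurface $\Sigma\subset\overline{\RR^{n+1}_+}$, $n\ge2$, with
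boundary on $\partial\RR^{n+1}_+$ is \emph{capillary} with contact angle
$\theta$ if its outer normal satisfies $\ip{\nu}{E}=\cos\theta$ along
$\partial\Sigma$, where $E=(0,\dots,0,1)$. If $\Sigma$ is strictly convex,
then $\nu$ maps it diffeomorphically onto the cap
\[
\Ct\coloneqq\{x\in\mathbb S^n:\ x_{n+1}\ge\cos\theta\}.
\]
Mei, Wang and Weng \cite{MWW}, who work on a vertical translate of this
cap, studied the following question about the principal curvatures $\kappa$
and the position vector $X$ of $\Sigma$.

\medskip
\emph{Let $p\ge1$, $0\le l<k\le n$, and let $f>0$ be smooth on $\Ct$. Is
there a strictly convex capillary hypersurface on which}
\begin{equation}\label{geom}
\frac{\sigma_{n-k}(\kappa)}{\sigma_{n-l}(\kappa)}
=f(\nu)\,\ip{X}{\nu}^{p-1}\ ?
\end{equation}

For closed hypersurfaces, this family includes the Christoffel--Minkowski
problem \cite{GM}, its $L_p$ version \cite{HMS,GX}, and the prescribed
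Weingarten and quotient curvature problems \cite{GG,GMZ,HI1}. In the
capillary setting, Hu--Ivaki--Scheuer \cite{HIS} treated $p=1$, $l=0$, and
Hu--Ivaki \cite{HI2,HI3} treated the subcritical range when $l=0$ or $k=n$.
The general results are those of \cite{MWW}, whose revised version
incorporates a gradient estimate from \cite{HI3}.

Let $\sigma$ be the round metric, let $\mu$ be the outward unit conormal of
$\partial\Ct$, and put $W[h]\coloneqq\n^2h+h\sigma$. For the support
function $h$ of $\Sigma$, problem \eqref{geom} reads
\begin{equation}\label{main}
\left\{\begin{aligned}
\frac{\sigma_k(W[h])}{\sigma_l(W[h])}&=fh^{p-1}&&\text{in }\Ct,\\
\n_\mu h&=\cot\theta\,h&&\text{on }\partial\Ct.
\end{aligned}\right.
\end{equation}
We call $h$ \emph{admissible} if $W[h]$ lies in the G{\aa}rding cone
$\Gamma_k$, \emph{convex} if $W[h]\ge0$, and \emph{strictly convex} if
$W[h]>0$. A function is \emph{even} if it is invariant under
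$(x',x_{n+1})\mapsto(-x',x_{n+1})$. The condition on $f$ that ensures
convexity is
\begin{equation}\label{fcond}
W\big[f^{-\frac1{p+k-l-1}}\big]\ge0\ \text{ in }\Ct,\qquad
\n_\mu f+(p+k-l-1)\cot\theta\,f\ge0\ \text{ on }\partial\Ct.
\end{equation}

Our purpose is to give a short proof of the two main theorems of
\cite{MWW}. In both, $0\le l<k\le n$, $\theta\in(0,\pi/2)$, and $f$ is a
positive smooth function on $\Ct$.

\begin{thm}[{\cite[Theorem 1.1]{MWW}}]\label{thm1}
\leavevmode
\begin{enumerate}
\item For $p>k-l+1$, problem \eqref{main} has exactly one smooth admissible
solution.
\item For $p=k-l+1$, there is exactly one constant $\tau>0$ for which
\eqref{main}, with $\tau f$ in place of $f$, has a positive smooth
admissible solution. This solution is determined up to a dilation.
\end{enumerate}
In both cases the solution is strictly convex if $k=n$ or if \eqref{fcond}
holds.
\end{thm}

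\begin{thm}[{\cite[Theorem 1.2]{MWW}}]\label{thm2}
Let $1\le p<k-l+1$, let $f$ be even, and assume that $k=n$ or that
\eqref{fcond} holds. Then \eqref{main} has a positive, smooth, even,
strictly convex solution. If $l=0$ and $p>1$, it has no other positive
strictly convex solution.
\end{thm}

A strictly convex function satisfying the Robin condition is the support
function of a strictly convex capillary hypersurface, whose principal radii
are the eigenvalues of $W[h]$; see \cite[Lemma 2.4, Proposition 2.6]{MWWX}.
Thus the two theorems solve \eqref{geom} and, when $l=0$, the capillary
$L_p$ Christoffel--Minkowski problem, as stated in
\cite[Theorems 1.3 and 1.4]{MWW}.

\medskip
We now describe the proof. We normalize $\max h=1$ and allow an unknown
constant factor in the equation. Three observations then do the work.

For $p\ge k-l+1$, the proof in \cite{MWW} uses two gradient estimates, a
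pair of barriers for the double normal derivative of an admissible
solution, and an approximation at the critical exponent. The recent paper
\cite{LL} on the dual problem also uses a logarithmic gradient estimate and
an approximation. We reverse the usual order of the estimates and bound
$\Lambda=\max\lambda_{\max}(W[h])/h$ first. This is possible because every
positive function satisfying the Robin condition obeys
$|\n\log h|^2\le2\Lambda$. The maximum principle then gives
$\Lambda\le C(1+\sqrt\Lambda)$, and the critical case needs no separate
treatment.

For $1<p<k-l+1$, the known proofs for general quotients start from a
weighted gradient estimate, obtained in \cite{HI3} with a test function
that is quadratic in the gradient. We use instead $\ip{X}{y}/h^\beta$ with
a fixed $y\in\Ct$. Since $\ip Xy$ is a derivative of the homogeneous
extension of $h$, it satisfies the linearized equation. The convexity of
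the cap excludes a boundary maximum. Evaluating the resulting estimate at
one explicit point bounds $h$ from below.

Finally, the degree argument in \cite{MWW} requires a rigidity theorem for
a model equation, a study of its linearization, and a degree theory for
fully nonlinear oblique problems. We write the subcritical problem as a
fixed point equation for the solution operator of Theorem~\ref{thm1}(2).
Our homotopy starts at a \emph{constant} map, so its Leray--Schauder degree
is $1$.

\begin{rem}
Several ingredients are borrowed. The boundary identities \eqref{bdry}, and
their use in short estimates for convex solutions, are found in \cite{HIS}.
Section~\ref{sec4} follows the viscosity method of Bryan--Ivaki--Scheuer
\cite{BIS}, which builds on \cite{BCD}, together with the boundary argument
of \cite{HIS}. That a weighted gradient estimate prevents collapsing is due
to Guan \cite{G} on the sphere. For capillary bodies it was shown in part
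in \cite{HI3}, and in full by Hu--Hu--Yang \cite{HHY} through a capillary
John ellipsoid; Lemma~\ref{noncollapse} is a direct proof of this fact.
Fixed point maps built from an auxiliary equation occur in
\cite{GG,GX,HI1}, where the degree is computed from the uniqueness of the
round solution. The comparison in Lemma~\ref{C0} and the path of data in
Proposition~\ref{super} are those of \cite{MWW}. The uniqueness argument in
Theorem~\ref{thm2} is the standard one from \cite{Lu,GX,MWW}.

The proofs below are complete apart from the classical properties of
$\sigma_k/\sigma_l$, linear elliptic theory, the Lieberman--Trudinger
estimate, and the Leray--Schauder degree. The Alexandrov--Fenchel
inequality enters only in the last assertion of Theorem~\ref{thm2}.
\end{rem}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} collects the identities we need. Section~\ref{sec3}
contains the a priori estimates and Section~\ref{sec4} the full rank
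theorem. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Elementary symmetric functions}
Let $H_j=\sigma_j/\binom nj$. On the cone $\Gamma_k$ of symmetric matrices
with $\sigma_1,\dots,\sigma_k>0$, define
\[
F\coloneqq(H_k/H_l)^{\frac1{k-l}},\qquad
F^{ij}\coloneqq\frac{\partial F}{\partial W_{ij}},\qquad
F^{ij,rs}\coloneqq\frac{\partial^2F}{\partial W_{ij}\partial W_{rs}},\qquad
\cF\coloneqq\sum_iF^{ii}.
\]
It is classical (see \cite[Chapter XV]{L}) that $F$ is concave and
homogeneous of degree one, that $(F^{ij})$ is positive definite and is
diagonal when $W$ is, and that $F\le H_k^{1/k}$. Concavity and homogeneity
give $F(B)\le F^{ij}(W)B_{ij}$ for $B\in\Gamma_k$. In particular
$\cF\ge F(I)=1$.

On positive definite matrices,
$1/F(A^{-1})=(H_{n-l}(A)/H_{n-k}(A))^{1/(k-l)}$ is also concave. Let
$W=\operatorname{diag}(\lambda_j)>0$ and let $B$ be symmetric. Along the
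line $A=W^{-1}-sW^{-1}BW^{-1}$ we have
$A^{-1}=W+sB+s^2BW^{-1}B+O(s^3)$, so this concavity says that
\begin{equation}\label{invconc}
F^{ij,rs}B_{ij}B_{rs}+2\sum_{i,j}\frac{F^{ii}B_{ij}^2}{\lambda_j}
\ge\frac{2(F^{ii}B_{ii})^2}{F}.
\end{equation}

\subsection{Geometric properties of capillary functions}
A function on $\Ct$ is called \emph{capillary} if it satisfies the boundary
condition in \eqref{main}. The basic example is
$\ell\coloneqq1-\cos\theta\,x_{n+1}$. Since $x_{n+1}\ge\cos\theta$, it
satisfies
\begin{equation}\label{ell}
W[\ell]=\sigma,\qquad 1-\cos\theta\le\ell\le1,\qquad
|\n\ell|^2=\cos^2\theta\,(1-x_{n+1}^2)\le\ell(1-\ell).
\end{equation}
At $x\in\partial\Ct$ we have $\sin\theta\,\mu=\cos\theta\,x-E$. Hence
\begin{equation}\label{mu}
\ip{\mu}{y}\le0\quad\text{for all }y\in\Ct,
\quad\text{with strict inequality if }y\notin\partial\Ct.
\end{equation}

Subscripts denote covariant derivatives in an orthonormal frame $\{e_i\}$.
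Given $h$, we write $W=W[h]$ and
\[
X\coloneqq\n h+hx\in\RR^{n+1}.
\]
Then $X_i=W_{ij}e_j$, and $W_{ijs}$ is symmetric in all three indices. The
function $h$ is capillary exactly when $\ip XE=0$ on $\partial\Ct$.

\begin{lem}\label{identities}
Let $h\in C^4(\Ct)$ be positive, admissible and capillary, and let
$\psi=F(W)$. In a frame that diagonalizes $W$ at the given point,
\begin{gather}
F^{ii}W_{11ii}=\psi_{11}-\psi+\cF W_{11}-F^{ij,rs}W_{ij1}W_{rs1},
\label{simons}\\
F^{ij}(h^b)_{ij}\le b\,h^{b-1}\psi\qquad(0\le b\le1).\label{power}
\end{gather}
At a boundary point such a frame can be chosen with $e_n=\mu$, and then
\begin{equation}\label{bdry}
W_{iin}=\cot\theta\,(W_{nn}-W_{ii})\quad(i<n),\qquad
F^{nn}W_{nnn}=\psi_\mu+\cot\theta\,(\psi-\cF W_{nn}).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{simons}, differentiate $F(W)=\psi$ twice and use
$F^{ii}W_{ii}=\psi$ and the commutation rule
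$W_{11ii}=W_{ii11}+W_{11}-W_{ii}$. Inequality \eqref{power} follows from
$F^{ij}h_{ij}=\psi-h\cF\le\psi$ and the concavity of $h\mapsto h^b$.

Differentiating $\ip XE=0$ along the boundary gives $W(e,\mu)=0$ for every
$e$ tangent to $\partial\Ct$, so $\mu$ is an eigenvector. Differentiating
$W(e,\mu)=0$ in the direction $e$, with $\n_e\mu=\cot\theta\,e$, gives the
first identity in \eqref{bdry}. Inserting it into $\psi_\mu=F^{ii}W_{iin}$
gives the second.
\end{proof}

\begin{lem}\label{contact}
Let $w\in C^2(\Ct)$ be capillary, with $w\ge0$ and $w(x_0)=0$. Then
$W[w](x_0)\ge0$. If moreover $A^{ij}w_{ij}\le Cw$ for a continuous positive
definite $(A^{ij})$, then $w\equiv0$.
\end{lem}

\begin{proof}
By the boundary condition, $\n w(x_0)=0$ even if $x_0\in\partial\Ct$.
Taylor's formula gives $\n^2w(x_0)\ge0$ on an open half-space of
directions, hence on all directions. The second claim follows from the
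strong maximum principle and the Hopf lemma.
\end{proof}

\begin{lem}\label{convexfacts}
If $h\in C^2(\Ct)$ is convex and capillary, then for all $x,y\in\Ct$,
\begin{equation}\label{support}
\ip{X(x)}{y}\le h(y),\qquad \ip{X(x)}{E}\ge0,\qquad
\sin\theta\,|X(x)|\le\max_{y\in\Ct}\ip{X(x)}{y}.
\end{equation}
\end{lem}

\begin{proof}
The one-homogeneous extension of $h$ to the convex cone over $\Ct$ is
convex and has gradient $X$. This gives the first inequality. The function
$\ip XE$ vanishes on $\partial\Ct$. It is nondecreasing along meridians
towards $E$, because its derivative along the tangential part $E^T$ of $E$
is $W(E^T,E^T)\ge0$. This gives the second. The third holds because every
direction in the closed upper half-space is within an angle $\pi/2-\theta$
of $\Ct$.
\end{proof}

\section{A priori estimates}\label{sec3}

Put
\begin{equation}\label{ag}
a\coloneqq\frac{p-1}{k-l},\qquad
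g\coloneqq\Big(\tbinom nl\tbinom nk^{-1}f\Big)^{-\frac1{p+k-l-1}}.
\end{equation}
The equation in \eqref{main} becomes $F(W)=g^{-1-a}h^a$, the critical
exponent is $a=1$, and \eqref{fcond} becomes
\begin{equation}\label{gcond}
W[g]\ge0\ \text{ in }\Ct,\qquad
g_\mu\le\cot\theta\,g\ \text{ on }\partial\Ct.
\end{equation}
Fix $\alpha\in(0,1)$. For any positive $g\in C^{2,\alpha}(\Ct)$ we consider
the normalized problem
\begin{equation}\label{norm}
F(W[h])=\psi\coloneqq\frac\tau g\,\chi\Big(\frac hg\Big),\qquad
\max_{\Ct}h=1,\qquad\text{where }\chi(z)\coloneqq tz^a+(1-t)z.
\end{equation}
Here $t\in[0,1]$ if $0\le a<1$, and $t=1$ if $a\ge1$. A \emph{solution} of
\eqref{norm} is a pair $(h,\tau)$ in which $\tau>0$ and
$h\in C^{4,\alpha}(\Ct)$ is positive, admissible and capillary. In this
section, the positive constants $c$ and $C$ depend only on
$n,k,l,a,\theta,\alpha$, $\min g$ and $\|g\|_{C^{2,\alpha}}$.

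\begin{thm}\label{apriori}
Let $(h,\tau)$ solve \eqref{norm}. If $a<1$, assume that $h$ is convex and
even. Then
\[
c\le\tau\le C,\qquad h\ge c,\qquad\|h\|_{C^{4,\alpha}(\Ct)}\le C,
\]
and $W[h]$ stays in a compact subset of $\Gamma_k$ that depends only on the
same data.
\end{thm}

\subsection{$C^0$ and $C^1$ estimates}

\begin{lem}\label{C0}
Every solution of \eqref{norm} satisfies $c\min h\le\tau\le C$.
\end{lem}

\begin{proof}
Let $u=h/\ell$. At a maximum point of $u$, Lemma~\ref{contact} applied to
$(\max u)\ell-h$ gives $W\le u\sigma$, so $\psi\le u\le C$. At that point
$h=u\ell\ge1-\cos\theta$, so $\psi\ge c\tau$. In the same way, at a minimum
point of $u$ we have $C\tau\ge\psi\ge u\ge\min h$.
\end{proof}

\begin{lem}\label{gradient}
If $0<a<1$, every convex solution of \eqref{norm} satisfies
$|X|\le Ch^{a/2}$.
\end{lem}

\begin{proof}
Fix $y\in\Ct$, and let $w=\ip Xy$ and $\beta=a/2$. Then
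\[
w_i=W_{is}\ip{e_s}{y},\qquad w_{ij}=W_{ijs}\ip{e_s}{y}-\ip xyW_{ij}.
\]
The maximum $M$ of $w/h^\beta$ is positive, since $w(y)=h(y)$. Let it be
attained at $x_0$. On the boundary, $w_\mu=W(\mu,\mu)\ip\mu y\le0$ by
\eqref{mu}, while $h_\mu>0$. Hence $x_0$ is an interior point.

Let $q=z\chi'(z)/\chi(z)\in[a,1]$, evaluated at $z=h/g$. Then
$\n\log\psi=q\n\log h-(1+q)\n\log g$. Also $\ip{\n h}{y}=w-h\ip xy$. At
$x_0$ we therefore obtain, using \eqref{power},
\[
\psi\Big(\frac{aw}h-C\Big)\le\ip{\n\psi}{y}-\psi\ip xy
=F^{ij}w_{ij}\le MF^{ij}(h^\beta)_{ij}\le\psi\,\frac{\beta w}h.
\]
So $w\le Ch$ at $x_0$, and $M\le C$ because $h\le1$. As $y$ is arbitrary,
the claim follows from the third inequality in \eqref{support}.
\end{proof}

\begin{lem}\label{noncollapse}
Let $h>0$ be convex, even and capillary, with $\max h=1$. If
$|X|\le Kh^\beta$ for some $K,\beta>0$, then
$h\ge\frac13(2K)^{-1/\beta}\cos\theta$.
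\end{lem}

\begin{proof}
Let $r=h(E)$ and choose $y$ with $h(y)=1$. Put $v=E+2ry$, so that $|v|\ge1$
and $x=v/|v|\in\Ct$. By \eqref{support},
\[
2r\le\ip{X(y)}{v}\le|v|\,h(x)=\ip{X(x)}{v}\le r+2r\ip{X(x)}{y}\le3r.
\]
Thus $|X(x)|\ge\frac12$ and $h(x)\le3r$, whence $\frac12\le K(3r)^\beta$.
Evenness gives $X(E)=rE$, so $h\ge r\cos\theta$ by \eqref{support} again.
\end{proof}

\subsection{$C^2$ estimate}
The next lemma does not assume convexity.

\begin{lem}\label{C2}
Let $h\in C^4(\Ct)$ be positive, admissible and capillary, let $\psi=F(W)$,
and let $b\in\{0,1\}$. Suppose that $\lambda_{\max}(W)/h^b$ attains its
maximum $\Lambda$ at $x_0$. Then
\begin{equation}\label{grad}
|\n h|^2\le2\Lambda h^{1+b}\quad\text{in }\Ct.
\end{equation}
Moreover, at $x_0$ we have
\begin{equation}\label{second}
\Lambda h^b\le
\begin{cases}
\psi-\psi_{11}+b\Lambda\psi&\text{if }x_0\notin\partial\Ct,\\
\psi+\tan\theta\,\psi_\mu&\text{if }x_0\in\partial\Ct,
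\end{cases}
\end{equation}
where, in the first case, $e_1$ is a unit eigenvector for
$\lambda_{\max}(W)$.
\end{lem}

\begin{proof}
Admissibility gives $\Lambda>0$. At a maximum point of
$Q=|\n h|^2/h^{1+b}$ we have $\ip{\n Q}{\n h}\ge0$. This is true on the
boundary as well, since $-\n h$ points inward there. It means that
\[
(1+b)\frac{|\n h|^4}{h}\le2\n^2h(\n h,\n h)\le2\Lambda h^b|\n h|^2,
\]
which proves \eqref{grad}.

The tensor $\Lambda h^b\sigma-W$ is nonnegative and has a null vector at
$x_0$. Take a frame as in Lemma~\ref{identities}, parallel along geodesics
from $x_0$. If $x_0$ is interior, then \eqref{simons}, concavity,
$\cF\ge1$ and \eqref{power} give
\[
\psi_{11}-\psi+\Lambda h^b\le F^{ii}W_{11ii}
\le\Lambda F^{ii}(h^b)_{ii}\le b\Lambda\psi.
\]
If $x_0\in\partial\Ct$, every index $i$ with $W_{ii}=\Lambda h^b$ satisfies
$W_{iin}\ge\Lambda(h^b)_\mu\ge0$. If such an index is less than $n$, the
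first identity in \eqref{bdry} gives $W_{nn}\ge W_{ii}$. Hence $n$ is
always such an index. The second identity in \eqref{bdry} now yields
$\Lambda h^b\le\cF W_{nn}\le\psi+\tan\theta\,\psi_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
We first show that $h\ge c$ and $W\le C\sigma$.

\medskip\noindent\textbf{Case 1: $a\ge1$.}
Write $\psi=\phi h^a$ with $\phi=\tau g^{-1-a}$. Lemma~\ref{C0} and $h\le1$
give $\psi\le Ch$. Apply Lemma~\ref{C2} with $b=1$. If $x_0$ is interior,
then $h_{11}=(\Lambda-1)h$ there, and by \eqref{grad},
\[
\frac{\psi_{11}}\psi=\frac{\phi_{11}}\phi+2a\frac{\phi_1h_1}{\phi h}
+a(a-1)\frac{h_1^2}{h^2}+a(\Lambda-1)\ge\Lambda-C(1+\sqrt\Lambda).
\]
On the boundary, $\psi_\mu=(\phi_\mu/\phi+a\cot\theta)\psi\le C\psi$. In
either case \eqref{second} gives
\[
\Lambda h\le C(1+\sqrt\Lambda)\psi\le C(1+\sqrt\Lambda)h.
\]
Hence $\Lambda\le C$. Thus $W\le C\sigma$, and $|\n\log h|\le C$ by
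\eqref{grad}. Since $\max h=1$, it follows that $h\ge c$.

\medskip\noindent\textbf{Case 2: $0\le a<1$.}
Write $\psi=\Psi(x,h)$, where $\Psi$ is nondecreasing in $h$. The function
$\Psi$ is bounded by $C$ in $C^2(\Ct\times[\min h,1])$. Indeed, $\tau\le C$;
if $a=0$, then $\Psi$ is affine in $h$; and if $a>0$, then $h\ge c$ by
Lemmas~\ref{gradient} and~\ref{noncollapse}. Convexity gives
$\n^2h\ge-\sigma$ and, by \eqref{support}, $|\n h|\le1/\sin\theta$.
Therefore $\psi+|\n\psi|\le C$ and $\n^2\psi\ge-C\sigma$. Now
\eqref{second} with $b=0$ gives $W\le C\sigma$. It remains to bound $h$
from below when $a=0$. By \eqref{grad},
$|X|^2=h^2+|\n h|^2\le Ch$, so Lemma~\ref{noncollapse} gives $h\ge c$.

\medskip
In both cases Lemma~\ref{C0} now yields $c\le\tau\le C$, so
$H_k(W)\ge\psi^k\ge c$. Since $\sigma_1(W)>0$, we also have $|W|\le C$. As
$\sigma_k$ vanishes on $\partial\Gamma_k$, the tensor $W$ stays in a fixed
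compact subset of $\Gamma_k$. Moreover $\|h\|_{C^2}+\|\psi\|_{C^2}\le C$.

We finish with the estimate of Lieberman--Trudinger \cite[Theorem 1.1]{LT}.
For a concave uniformly elliptic equation with a smooth oblique boundary
condition on a smooth domain, it bounds the $C^{2,\alpha_0}$ norm of a
solution up to the boundary, for some $\alpha_0>0$, in terms of its $C^2$
norm, the ellipticity constants and the $C^2$ norms of the data. The
Schauder estimates \cite[Section 6.7]{GT} then give
$\|h\|_{C^{4,\alpha}}\le C$.\qed

\section{Convexity}\label{sec4}

\begin{thm}\label{fullrank}
If $k=n$, or if $g$ satisfies \eqref{gcond}, then every convex solution of
\eqref{norm} is strictly convex.
\end{thm}

\begin{proof}
For $k=n$ this is admissibility, so assume \eqref{gcond}. In this proof the
constants may depend on the solution. Let
$\lambda=\lambda_{\min}(W)\ge0$.

\medskip\noindent\textbf{Step 1: the right-hand side.}
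The function $\eta=1/(\tau\chi)$ is nonincreasing and convex, because
$\chi$ is either $z^a$ or a positive nondecreasing concave function. With
$z=h/g$ we have $1/\psi=g\eta(z)$, and
\begin{gather*}
W[1/\psi]=(\eta-z\eta')W[g]+\eta'W[h]+g\eta''\,dz\otimes dz,\\
(1/\psi)_\mu=(\eta-z\eta')g_\mu+\eta'h_\mu.
\end{gather*}
Hence \eqref{gcond} implies
\begin{equation}\label{psicond}
W[1/\psi]\ge-CW\ \text{ in }\Ct,\qquad
\psi_\mu+\cot\theta\,\psi\ge0\ \text{ on }\partial\Ct.
\end{equation}

\noindent\textbf{Step 2: the inequalities for $\lambda$.}
There is a constant $C_0$ with the following property. If a smooth function
$\varphi\le\lambda$ satisfies $\varphi(x_0)=\lambda(x_0)$, then at $x_0$
\begin{equation}\label{visc}
F^{ij}\varphi_{ij}\le C_0(\varphi+|\n\varphi|)
\ \text{ if }x_0\notin\partial\Ct,\qquad
\varphi_\mu\ge-C_0\varphi\ \text{ if }x_0\in\partial\Ct.
\end{equation}
To prove this, take a frame as in Lemma~\ref{identities}, parallel along
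geodesics from $x_0$, and let $T=W-\varphi\sigma\ge0$.

Suppose that $x_0\in\partial\Ct$, and choose $i$ with $W_{ii}=\lambda$ at
$x_0$. Then $\varphi_\mu\ge W_{iin}$. By \eqref{bdry} and \eqref{psicond},
$W_{iin}\ge0$ if $i<n$, and $W_{iin}\ge-C\lambda$ if $i=n$.

Suppose that $x_0$ is interior, and order the eigenvalues there as
$\varphi=\lambda_1=\dots=\lambda_m<\lambda_{m+1}\le\dots\le\lambda_n$.
Since $T\ge0$, its first derivatives vanish on its kernel, so
$W_{rsi}=\varphi_i\delta_{rs}$ for $r,s\le m$. Define $B_{ij}=W_{ij1}$ for
$i,j>m$, and $B_{ij}=0$ otherwise. By the symmetry of $\n W$,
\begin{equation}\label{B}
|W_{ij1}-B_{ij}|\le|\n\varphi|\qquad\text{for all }i,j.
\end{equation}
Along the geodesic from $x_0$ with direction $e_i$ and arclength $s$, let
\[
V=e_1-s\sum_{j>m}\frac{W_{1ji}(x_0)}{\lambda_j-\varphi(x_0)}\,e_j.
\]
The function $T(V,V)$ has a minimum at $s=0$. Taking its second derivative
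and using $\varphi(x_0)\ge0$, we get
\[
\varphi_{ii}\le W_{11ii}-2\sum_{j>m}\frac{W_{1ji}^2}{\lambda_j-\varphi}
\le W_{11ii}-2\sum_{j>m}\frac{B_{ij}^2}{\lambda_j}.
\]
Apply \eqref{invconc} to $B$ at $W+\varepsilon I$ and let
$\varepsilon\to0$, which is allowed because $F$ is smooth at
$W\in\Gamma_k$. Together with \eqref{simons} and \eqref{B}, this gives
\begin{align*}
F^{ii}\varphi_{ii}
&\le\psi_{11}-\psi+\cF\varphi-F^{ij,rs}B_{ij}B_{rs}
-2\sum_{i,j>m}\frac{F^{ii}B_{ij}^2}{\lambda_j}+C|\n\varphi|\\
&\le\psi_{11}-\psi-\frac{2\psi_1^2}\psi+C(\varphi+|\n\varphi|).
\end{align*}
The first three terms in the last line add up to $-\psi^2W[1/\psi]_{11}$,
which is at most $C\varphi$ by \eqref{psicond}. This proves \eqref{visc}.

\medskip\noindent\textbf{Step 3: comparison.}
Since $h_\mu>0$, the minimum of $h$ is attained at an interior point $x_*$,
where $W\ge h\sigma>0$. Choose an open neighborhood $U$ of $x_*$ with
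$\inf_U\lambda>0$. The function $\zeta=\ip{x}{x_*}$ has no critical point
in $\Ct\setminus U$, and $\zeta_\mu<0$ on $\partial\Ct$ by \eqref{mu}. So
for large $N$ the function $v=e^{N\zeta}$ satisfies
\[
F^{ij}v_{ij}>C_0(v+|\n v|)\ \text{ in }\Ct\setminus U,\qquad
v_\mu<-C_0v\ \text{ on }\partial\Ct.
\]
Choose $\varepsilon>0$ with $\varepsilon v\le\lambda$ in $U$. If
$\delta=\max(\varepsilon v-\lambda)$ were positive, then
$\varphi=\varepsilon v-\delta$ would touch $\lambda$ from below at a point
outside $U$, contradicting \eqref{visc}. Hence
$\lambda\ge\varepsilon v>0$.
\end{proof}

\section{Proof of the main theorems}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}

\begin{prop}\label{super}
Let $a\ge1$. For every positive $g\in C^{2,\alpha}(\Ct)$, problem
\eqref{norm} has exactly one solution $(h,\tau)$. The map $g\mapsto h$ is
continuous from $C^{2,\alpha}$ to $C^4$. If $k=n$ or $g$ satisfies
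\eqref{gcond}, then $h$ is strictly convex.
\end{prop}

\begin{proof}
\textbf{Uniqueness.} Let $(h_1,\tau_1)$ and $(h_2,\tau_2)$ be solutions
with $\tau_1\ge\tau_2$. Put $m=\max(h_1/h_2)\ge1$ and $w=mh_2-h_1\ge0$.
With $F^{ij}$ evaluated at $W[h_2]$, concavity and $m\le m^a$ give
\[
F^{ij}W[w]_{ij}\le mF(W[h_2])-F(W[h_1])
\le\tau_1g^{-1-a}\big((mh_2)^a-h_1^a\big)\le Cw.
\]
By Lemma~\ref{contact}, $w\equiv0$. The normalization gives $m=1$, and then
$\tau_1=\tau_2$. Uniqueness and the compactness in Theorem~\ref{apriori}
imply continuous dependence on $g$.

\medskip\noindent\textbf{Existence.}
Let $\gamma=a/(1+a)$ and $g_s=(1-s)\ell^\gamma+sg$ for $s\in[0,1]$. For
$s=0$, the function $h=\ell/\max\ell$ gives a solution. By
Theorem~\ref{apriori}, the set of $s$ for which there is a solution is
closed.

To see that it is open, replace the normalization by the requirement that
$h(E)$ keep its value. This is harmless, since a dilation of $h$ only
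changes $\tau$. The linearization in $(h,\log\tau)$ is
\[
(w,\rho)\longmapsto\big(Lw-\rho\psi,\ w(E)\big),\qquad
Lw\coloneqq F^{ij}W[w]_{ij}-\frac{a\psi}h\,w,
\]
where $w\in C^{4,\alpha}$ is capillary and $\rho\in\RR$. As a map into
$C^{2,\alpha}\times\RR$, it is Fredholm of index zero. Let $(w,\rho)$ lie
in its kernel. Changing signs if necessary, assume $\rho\ge0$. Then
$m=\max(w/h)\ge0$, because $w(E)=0$, and
\[
L(mh-w)=m(1-a)\psi-\rho\psi\le0.
\]
Lemma~\ref{contact} gives $w=mh$, so $w=0$ and $\rho=0$. The implicit
function theorem now proves openness. Hence there is a solution $h_s$ for
every $s\in[0,1]$.

\medskip\noindent\textbf{Convexity.}
The case $k=n$ is clear. By \eqref{ell},
\[
W[\ell^\gamma]=\ell^\gamma\sigma+\gamma\ell^{\gamma-2}
\big(\ell(1-\ell)\sigma-(1-\gamma)\,d\ell\otimes d\ell\big)>0,
\]
and $(\ell^\gamma)_\mu=\gamma\cot\theta\,\ell^\gamma$. So if $g$ satisfies
\eqref{gcond}, then every $g_s$ does. The set of $s$ with $W[h_s]>0$
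contains $0$. It is open by continuity and closed by
Theorem~\ref{fullrank}, so it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $a$ and $g$ from \eqref{ag}. The solution $(h,\tau)$ given by
Proposition~\ref{super} is smooth by Schauder theory. If $a=1$, it proves
part (2), with the constant $\tau^{k-l}$.

If $a>1$, then $(h,\tau)\mapsto\tau^{1/(a-1)}h$ is a bijection from the
solutions of \eqref{norm} onto the positive admissible solutions of
\eqref{main}. Every admissible solution of \eqref{main} is positive.
Indeed, it cannot vanish, by the equation, and at a maximum point of
$h/\ell$ Lemma~\ref{contact} gives $0<H_1(W)\le h/\ell$. This proves
part (1). Strict convexity is part of Proposition~\ref{super}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Take $a\in[0,1)$ and $g$ from \eqref{ag}.

\medskip\noindent\textbf{Existence.}
For a positive $\tilde g\in C^{2,\alpha}(\Ct)$, let $\cH(\tilde g)$ be the
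function given by Proposition~\ref{super} for the exponent $1$. It is the
unique positive admissible capillary $h$ such that $\max h=1$ and
$F(W[h])=\tau\tilde g^{-2}h$ for some $\tau>0$. By uniqueness,
$\cH(\tilde g)$ is even when $\tilde g$ is.

Let $\mathcal B$ be the Banach space of even functions in
$C^{2,\alpha}(\Ct)$, and set
\[
\cO\coloneqq\big\{v\in\mathcal B:\ v>\delta,\ W[v]>0,\
\|v\|_{C^{2,\alpha}}<1/\delta\big\}.
\]
By Theorem~\ref{apriori} we can fix $\delta>0$ so that the bounded open set
$\cO$ contains every even strictly convex solution of \eqref{norm}, for all
$t\in[0,1]$. For $t\in[0,1]$ and $v\in\overline\cO$, define
\[
T_t(v)\coloneqq\cH\Big(g\,\big(1-t+t(v/g)^{a-1}\big)^{-1/2}\Big).
\]
The map $T\colon[0,1]\times\overline\cO\to\mathcal B$ is continuous by
Proposition~\ref{super}. It is compact, because its image is bounded in
$C^{4,\alpha}$ by Theorem~\ref{apriori}.

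A fixed point $h\in\overline\cO$ of $T_t$ is even and convex, and it
satisfies
\[
F(W[h])=\tau g^{-2}\big(1-t+t(h/g)^{a-1}\big)h
=\frac\tau g\,\chi\Big(\frac hg\Big).
\]
It therefore solves \eqref{norm}. By Theorem~\ref{fullrank} it is strictly
convex, and so it lies in $\cO$. Thus no $T_t$ has a fixed point on
$\partial\cO$.

The map $T_0$ is constant, with value $\cH(g)$. This function is even,
solves \eqref{norm} with $t=0$, and is strictly convex by
Proposition~\ref{super}. Hence it lies in $\cO$. The homotopy invariance of
the Leray--Schauder degree \cite{LS} gives
\[
\deg(\mathrm{id}-T_1,\cO,0)=\deg(\mathrm{id}-\cH(g),\cO,0)=1.
\]
So $T_1$ has a fixed point $h\in\cO$. Then $\tau^{1/(a-1)}h$ is a positive,
even, strictly convex solution of \eqref{main}. It is smooth by Schauder
theory.

\medskip\noindent\textbf{Uniqueness.}
Let $l=0$ and $1<p<k+1$, and let $h_1,h_2$ be positive strictly convex
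solutions. Let $V_j$, $0\le j\le k+1$, be the mixed volume of the capillary
bodies with support functions $h_1$, $h_2$ and $\ell$, taken $k+1-j$, $j$
and $n-k$ times respectively. The Alexandrov--Fenchel inequality
$V_j^2\ge V_{j-1}V_{j+1}$ (see \cite[Theorem 7.3.1]{S}, and
\cite[Theorem 1.1]{MWWX} for the capillary formulation) implies
$V_1^{k+1}\ge V_0^kV_{k+1}$. In terms of support functions, this is
\[
\int_{\Ct}h_2\,\sigma_k(W[h_1])\ge A_1^{\frac k{k+1}}A_2^{\frac1{k+1}},
\qquad A_i\coloneqq\int_{\Ct}h_i\,\sigma_k(W[h_i])=\int_{\Ct}fh_i^p.
\]
We may assume $A_2\le A_1$. By the equation and H\"older's inequality,
\[
A_1\Big(\frac{A_2}{A_1}\Big)^{\frac1{k+1}}\le\int_{\Ct}fh_1^{p-1}h_2
\le A_1\Big(\frac{A_2}{A_1}\Big)^{\frac1p}.
\]
Since $p<k+1$, this forces $A_1=A_2$ and equality in H\"older's inequality.
As $p>1$, the functions $h_1$ and $h_2$ are proportional, and hence
equal.\qed

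\end{document}
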